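\documentclass[twoside,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\tr}{\tilde\rho}
\newcommand{\tu}{\tilde u}
\newcommand{\tE}{\tilde E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathsf d}
\newcommand{\M}{\mathcal M}

\begin{document}

\title{Large-time behavior of the hydrodynamic model of\\ semiconductors with sonic boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the dynamical stability of steady states with sonic boundary for the isothermal Euler--Poisson equations of semiconductors. The current and the electric field are prescribed at the entrance, and the sonic condition is imposed at both ends in unilateral form. The problem has a global entropy solution for all $BV$ data away from vacuum. For every relaxation time $\tau$ and every bounded subsonic doping profile $b$, the interior subsonic steady state is exponentially stable: it attracts all entropy solutions whose data are close to it in $L^\infty$, however large their variation. This steady state is only $C^{1/2}$, and a characteristic speed vanishes at both ends. When $3\tau\sup b\le1$, every continuous steady state with sonic boundary, whether subsonic, supersonic or transonic, attracts all entropy solutions with the same entrance field, at an explicit rate and for data of any size. The first stability result rests on one-sided bounds for corrected Riemann invariants and on a Liouville theorem for a limit problem of Signorini type. The second rests on an explicit Lyapunov functional.

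\medskip
\noindent\textbf{Keywords}: Euler--Poisson equations, hydrodynamic model of semiconductors, sonic boundary, entropy solutions, asymptotic stability.

\noindent\textbf{AMS Subject Classification}: 35B40, 35L65, 35L50, 35Q35, 76N10.
\end{abstract}

\tableofcontents

\section{Introduction}

In Bl{\o}tekj{\ae}r's hydrodynamic model \cite{B}, an isothermal flow of electrons in a device $0<x<1$ obeys
\begin{equation}\label{EP}
\rho_t+J_x=0,\qquad J_t+\Pi_x=\rho E-\nu J,\qquad E_x=\rho-b(x),
\end{equation}
where $J=\rho u$ and $\Pi=\rho u^2+\rho$. The unknowns are the density $\rho$, the velocity $u$ and the electric field $E$. The constant $\tau=1/\nu>0$ is the relaxation time, and the sound speed is normalized to $1$. The doping profile $b\in L^\infty(0,1)$ is subsonic throughout the paper:
\[
1<\underline b:=\operatorname*{ess\,inf}b\le\overline b:=\operatorname*{ess\,sup}b .
\]
The steady states with unit current and sonic boundary solve
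\begin{equation}\label{steady}
\tr\tu=1,\qquad(\tr+\tu)_x=\tr\tE-\nu,\qquad \tE_x=\tr-b,\qquad \tr(0)=\tr(1)=1 .
\end{equation}
They were classified by Li, Mei, Zhang and Zhang \cite{LMZZ}. There is exactly one interior subsonic solution ($\tr>1$ in $(0,1)$), and its optimal regularity is $C^{1/2}[0,1]$. There is at least one interior supersonic solution. For constant $b$ and small $\tau$ there are infinitely many $C^1$ transonic solutions, and for nearly constant $b$ and large $\tau$ there are infinitely many transonic shocks. That work was presented as the first stage of a study of the large-time behavior of \eqref{EP} with sonic boundary, which is the subject of the present paper.

The boundary conditions for the evolution need some care. One cannot require $J=u=1$ at the boundary for all time. A wave that reaches the entrance from inside makes the flow subsonic there, and nothing may be prescribed at a supersonic exit. As is usual for conservation laws \cite{DL}, we impose the sonic value only when the characteristics allow it:
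\begin{equation}\label{BC}
J(t,0)=1,\qquad E(t,0)=E_{\rm in},\qquad u(t,0)\le1\le u(t,1).
\end{equation}
The inflow is held sonic when it would otherwise become supersonic, and the outflow is held sonic (choked) when it would otherwise become subsonic. The boundary Riemann problems are solved in Section 2. The first two conditions give $E_t+J=1$, so the device is driven by a unit total current. Every solution of \eqref{steady} satisfies \eqref{BC} with $E_{\rm in}=\tE(0)$.

\begin{definition}\label{def}
An entropy solution of \eqref{EP}, \eqref{BC} with data $(\rho_0,u_0)$ is a pair $U=(\rho,u)$ with
\[
(\ln\rho,u)\in L^\infty_{loc}([0,\infty);BV(0,1))\cap \mathrm{Lip}_{loc}([0,\infty);L^1(0,1)),\qquad U(0)=(\rho_0,u_0),
\]
and with the following properties, where $E=E_{\rm in}+\int_0^x(\rho-b)dy$. The equations \eqref{EP} hold in distributions. The inequality $\eta_t+q_x\le\eta_J\,(\rho E-\nu J)$ holds for every $C^2$ entropy pair with $\eta$ convex in $(\rho,J)$. The traces of $U$ satisfy \eqref{BC} for a.e.\ $t$.
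\end{definition}

Away from the sonic state, stability is well understood. The subsonic steady states of Degond and Markowich \cite{DM} were shown to be stable under small smooth perturbations by Li, Markowich and Mei \cite{LMM}, Guo and Strauss \cite{GS}, and Nishibata and Suzuki \cite{NS}. Transonic shocks with non-sonic boundary were treated by Luo, Rauch, Xie and Xin \cite{LRXX}; see also \cite{FMZ,QW}, and \cite{OS} for nozzle flows. For large entropy solutions, Huang, Pan and Yu \cite{HPY} and Huang, Li, Yu and Yuan \cite{HLYY} proved convergence to equilibrium in an insulated device, where the limit carries no current. For systems without source, stability results for solutions of small variation with non-characteristic boundary are given in \cite{CEGGP,KMOV}.

With sonic boundary, the later work concerns the steady problem: transonic doping \cite{CMZZ}, structural stability \cite{FHM}, and singular limits \cite{CLMZ,FHMPZ}. Feng, Hu and Mei \cite{FHM} list the dynamical stability of these states as open, and we know of no later result on it. The usual energy method meets two obstacles. The derivative $\tu_x$ is unbounded. Moreover, when $\tr-1\sim\sqrt x$, a linear wave approaching the entrance is amplified like $x^{-1/2}$, which is not square integrable. Shocks must then be expected however small the perturbation is, and this is why we work with entropy solutions.

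Our results are the following.

\begin{theorem}[Global existence]\label{T1}
For all $\tau>0$, $E_{\rm in}\in\mathbb R$ and $(\ln\rho_0,u_0)\in BV(0,1)$, the problem \eqref{EP}, \eqref{BC} has an entropy solution.
\end{theorem}

\begin{theorem}[Case of arbitrary relaxation time]\label{T2}
Let $\tau>0$, let $(\tr,\tu,\tE)$ be the interior subsonic solution of \eqref{steady}, and let $E_{\rm in}=\tE(0)$. There are $\eps_*,\kappa_*,C>0$, depending only on $b$ and $\tau$, such that if
\[
\eps:=\|\rho_0-\tr\|_{L^\infty}+\|u_0-\tu\|_{L^\infty}\le\eps_*,
\]
then every entropy solution with these data satisfies
\[
\|\rho(t)-\tr\|_{L^1}+\|J(t)-1\|_{L^1}+\|E(t)-\tE\|_{L^\infty}\le C\eps e^{-\kappa_*t},\qquad t\ge0 .
\]
\end{theorem}

\begin{theorem}[Case of small relaxation time]\label{T3}
Let $3\tau\overline b\le1$, let $(\tr,\tu,\tE)$ be any solution of \eqref{steady} with $0<\tr\in C[0,1]$, and let $E_{\rm in}=\tE(0)$. Then every entropy solution, with data of any size, satisfies
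\[
\|\rho(t)-\tr\|_{L^1}+\|J(t)-1\|_{L^1}+\|E(t)-\tE\|_{L^\infty}\le Ce^{-\tau t/3},\qquad t\ge0,
\]
where $C$ depends only on the initial value of the functional \eqref{Lyap}.
\end{theorem}

\begin{remark}
Theorem \ref{T2} needs no smoothness or flatness of $b$, no spectral assumption, and no bound on the variation of the data. The proof uses only the smallness of the quantity $N(0)$ defined in \eqref{N}, which allows deep and narrow depressions of the density.
\end{remark}

\begin{remark}
Theorem \ref{T3} applies to the subsonic and the supersonic solutions of \cite{LMZZ}. It also applies to all the $C^1$ transonic solutions constructed there, since that construction assumes $3\tau\sqrt{b^3+b}<1$. It explains how the dynamics chooses among these infinitely many states: the entrance field selects one of them, and no other steady or time-periodic entropy solution has the same entrance field.
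\end{remark}

The proof of Theorem \ref{T2} does not estimate derivatives. It uses upper bounds on the two Riemann invariants, which together with a bound on the field control the $L^1$ norm. We propagate these bounds by a comparison principle. Its barriers are built from the primitives of $\rho$ and $J$, chosen to cancel the coupling between the two families. This bounds the perturbation by a weak norm of itself. We then divide by the size of the perturbation and pass to the limit. The limit equation is linear, but when $\tr-1\sim\sqrt x$ its boundary condition at the entrance is a complementarity condition, which records whether a weak shock has left the boundary. A weighted energy identity shows that bounded ancient solutions of the limit problem vanish.

Several tools are borrowed. Theorem \ref{T1} adapts the work of Glimm \cite{G}, Nishida \cite{N}, and Poupaud, Rascle and Vila \cite{PRV} to \eqref{BC}. The use of exponential entropies to bound Riemann invariants goes back to Lax \cite{L}; the isothermal family is that of \cite{HW}, and barriers depending on $x$ appear in \cite{HLYY}. The relative entropy is due to Dafermos \cite{D} and DiPerna \cite{Di}. Its combination with the multiplier $E-\tE$ is used in \cite{HPY,HLYY}, and the energy multiplier $\partial_t(E-\tE)$ is used in \cite{LRXX}.

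Section 2 proves Theorem \ref{T1} and collects the equations for the perturbation. Sections 3 and 4 prove Theorems \ref{T2} and \ref{T3}. Section 5 lists what remains open.

\section{Global entropy solutions}

We write $s^+=\max(s,0)$ and $s^-=\max(-s,0)$, and set
\[
R_\pm=\ln\rho\pm u,\qquad D_\pm=\partial_t+(u\pm1)\partial_x .
\]
Smooth solutions satisfy $D_\pm R_\pm=\pm(E-\nu u)$. For constants $\rho_*>0$ and $u_*$, a convex entropy pair is
\begin{align*}
\eta(U|\rho_*,u_*)&=\tfrac12\rho(u-u_*)^2+\rho\ln(\rho/\rho_*)-\rho+\rho_*,\\
q(U|\rho_*,u_*)&=\tfrac12J(u-u_*)^2+J\ln(\rho/\rho_*)-u_*(\rho-\rho_*).
\end{align*}
The next lemma shows that the conditions \eqref{BC} are dissipative.

\begin{lemma}\label{flux}
\textup{(i)} If $J=1$, then $q(U|1,1)$ has the sign of $u-1$.

\textup{(ii)} If $u\ge1$ and $k\in\mathbb R$, then $q(U|1,1+k)\ge-\frac12(k^-)^2$.
\end{lemma}

\begin{proof}
On $J=1$, the function $q(U|1,1)$ vanishes at $u=1$ and has derivative $(u-1)(1-u^{-2})\ge0$. This gives (i). For (ii), put $u_*=1+k$. The minimum of $q(U|1,u_*)$ over $\rho>0$ is $u_*-e^{g(u)}$, where
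\[
g(u)=\ln u-\tfrac12(u-u_*)^2-1+u_*/u,\qquad g'(u)=(u-u_*)(u^{-2}-1).
\]
On $u\ge1$ the maximum of $g$ is attained at $\max(1,u_*)$. Hence $q\ge0$ if $k\ge0$, and $q\ge1+k-e^{k-k^2/2}\ge-k^2/2$ if $k<0$.
\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Step 1. Wave strength.} Let $f(s)=s$ for $s\le0$ and $f(s)=2\sinh(s/2)$ for $s\ge0$. The middle state of the Riemann problem $(U_l,U_r)$ is determined by
\[
u_m=u_l-f(s_1),\quad u_r=u_m-f(s_2),\qquad s_1=\ln(\rho_m/\rho_l),\quad s_2=\ln(\rho_m/\rho_r).
\]
Nishida's strength is $\dd(U_l,U_r)=|s_1|+|s_2|$. With $\Delta=\ln(\rho_r/\rho_l)$ it equals $\max(|\Delta|,|s_1+s_2|)$. Therefore $\dd\le r$ if and only if
\begin{equation}\label{ball}
|\Delta|\le r,\qquad -f\Big(\frac{r+\Delta}2\Big)-f\Big(\frac{r-\Delta}2\Big)\le u_r-u_l\le r .
\end{equation}
Since $f$ is superadditive on $[0,\infty)$, $\dd$ satisfies the triangle inequality. By \eqref{ball}, $\dd$ is $1$-Lipschitz in $u_r-u_l$, and it does not increase when $u_r-u_l$ is multiplied by a number in $[0,1]$.

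\emph{Step 2. Boundary Riemann problems.} Given $U$, let $V'=(\rho',u')$ be the unique state with $\rho'u'=1$ and $u'=u+f(\ln(\rho'/\rho))$. Put $V_0(U)=V'$ if $u'\le1$, and $V_0(U)=(1,1)$ otherwise. In the first case $V_0(U)$ is joined to $U$ by a 2-wave. In the second case $u+f(-\ln\rho)>1$, and it is joined to $U$ by a 1-rarefaction and a 2-wave. In both cases all speeds are nonnegative.

We claim that $V_0(U)$ minimizes $\dd(V,U)$ among the states $V$ with $\rho_Vu_V=1$ and $u_V\le1$. Let $r=\dd(V,U)$, so that $|\ln(\rho_V/\rho)|\le r$ and $u-r\le u_V\le u+f(r)$. In the first case, $\ln(\rho'/\rho)>r$ would give $\rho'>\rho_V$ and $u'>u_V$, while $\ln(\rho'/\rho)<-r$ would give $\rho'<\rho_V$ and $u'<u_V$. Both contradict $\rho'u'=\rho_Vu_V$. In the second case, $u-1\le r$ and $\ln\rho\ge-r$. The inequality $u-1>-f(-\ln\rho)$ then gives $\ln\rho\le r$ and $u-1\ge-f((r-\ln\rho)/2)$, so \eqref{ball} holds for the pair $((1,1),U)$. This proves the claim.

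At the exit put $V_1(U)=U$ if $u\ge1$, and $V_1(U)=(\rho e^{u-1},1)$ otherwise. The only possible wave is a 1-rarefaction with nonpositive speeds. By \eqref{ball}, $\dd(U,V_1(U))=(1-u)^+$ is the minimum of $\dd(U,V)$ over $u_V\ge1$.

\emph{Step 3. Bounds for the scheme.} Fix $T$ and run Glimm's scheme with these boundary solvers. After each sampling, replace the velocity $u_i$ in the $i$-th cell by $(1-\nu\Delta t)u_i+\Delta t\,E_i$. Here $E_i$ is the value at the center of the cell of
\[
E_{\rm in}+\min\Big\{\int_0^x\rho\,dy,\ \|\rho_0\|_{L^1}+T+1\Big\}-\int_0^xb\,dy,
\]
whose size and variation are bounded a priori. For cell values $U_1,\dots,U_n$ let
\[
\mathcal F=\dd(V_0(U_1),U_1)+\sum_i\dd(U_i,U_{i+1})+\dd(U_n,V_1(U_n)).
\]
By the triangle inequality and Step 2, solving the Riemann problems and sampling do not increase $\mathcal F$. By \eqref{ball}, $|u_i-1|\le\mathcal F$ and $\ln\rho_i\ge-\mathcal F$. Thus the source step increases $\mathcal F$ by at most $C\Delta t(1+\mathcal F)$, and $\mathcal F\le C_T$.

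The regions $\{R_+\le K+2,\ R_-\le K\}$ with $K\ge-1$ are invariant for the interior and the boundary Riemann problems. Indeed, $R_-(V')\le R_-(U)$, and $R_+(V')\le R_-(V')+2$ when $u'\le1$. The source step raises $K$ by at most $C_T\Delta t$. Hence $(\ln\rho,u)$ is bounded in $BV$, and a fixed mesh ratio satisfies the CFL condition up to time $T$.

\emph{Step 4. The limit.} By Glimm's consistency argument \cite{G,PRV}, for almost every sampling sequence a subsequence converges to a solution of the equations and the entropy inequalities, with the truncated field. The approximations are exact solutions of the homogeneous system in each time strip, so the argument also applies to test functions that do not vanish at $x=0,1$. By Lemma \ref{flux} and the homogeneity of $q$ in $(\rho,\rho_*)$, the traces of the limit satisfy
\[
J(t,0)=1,\quad J(t,1)\ge0,\quad q(U(t,0)|1,1)\le0,\quad q(U(t,1)|\rho_*,1)\ge0\ \text{ for all }\rho_*>0 .
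\]
The first two relations give $\|\rho(t)\|_{L^1}\le\|\rho_0\|_{L^1}+T$, so the truncation is inactive. The third gives $u(t,0)\le1$. The fourth excludes $0<u(t,1)<1$, by Lemma \ref{flux}(i) with $\rho_*=J(t,1)$, and it excludes $u(t,1)=0$ when $\rho_*$ is small. So \eqref{BC} holds. Restarting at time $T$ gives a global solution.
\end{proof}

\subsection{Equations for the perturbation}

Let $(\tr,\tu,\tE)$ solve \eqref{steady} with $\tu\in W^{1,1}(0,1)$, and let $U$ be an entropy solution with $E_{\rm in}=\tE(0)$. Put $\tilde\Pi=\tr+\tu$, $a=\nu+\tu_x$, and
\[
\sigma=\rho-\tr,\quad v=u-\tu,\quad \ell=\ln\frac\rho\tr,\quad w=E-\tE,\quad j=\int_0^x(J-1)dy,\quad P(t)=\Pi(t,0)-2 .
\]
The functions $w$ and $j$ are locally Lipschitz in $(t,x)$. The mass equation and \eqref{BC} give
\begin{equation}\label{w}
w_x=\sigma,\qquad w_t=1-J=-\rho v-\tu\sigma,\qquad w(t,0)=0 .
\end{equation}
The momentum equation reads $(J-1)_t+(\Pi-\tilde\Pi)_x=\rho w+\tE\sigma-\nu(J-1)$. Integrating it over $(0,x)$ gives
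\begin{equation}\label{j}
j_t+\Pi-\tilde\Pi=P+S,\qquad S:=\tfrac12w^2+\tE w+\int_0^xbw\,dy-\nu j .
\end{equation}
Multiplying it by $w$ and using $\sigma(\Pi-\tilde\Pi)-(J-1)^2=\sigma^2-\tr\rho v^2$ gives
\begin{equation}\label{cross}
\frac d{dt}\int_0^1\Big(\frac\nu2w^2-w(J-1)\Big)dx+\int_0^1\big(\sigma^2-\tr\rho v^2+\rho w^2+\tE w\sigma\big)dx=w(\Pi-2)\big|_{x=1}.
\end{equation}
Finally let $\eta=\eta(U|\tr,\tu)$ and $q=q(U|\tr,\tu)$. Combine the inequality for the mechanical energy with the two balance laws, multiplied by $W^{1,1}$ functions of $x$. This is legitimate because $U$ is bounded, and it yields
\begin{equation}\label{rel}
\eta_t+q_x+a\rho v^2\le\rho vw,\qquad q(t,0)\le0\le q(t,1).
\end{equation}
The signs of the traces come from Lemma \ref{flux}.

\section{The case of arbitrary relaxation time}

In this section $(\tr,\tu,\tE)$ is the interior subsonic solution. Constants $c,C$ depend only on $b$ and $\tau$ unless stated otherwise. We use the following facts from \cite{LMZZ} (Theorem 2.1 and the proof of Proposition 2.1 in the arXiv version):
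\[
\tr\in C[0,1],\qquad 1+c\sin\pi x\le\tr\le\overline b,\qquad \tE(1)<\nu .
\]
Put $\mu=1-\tu$ and $\gamma=\tE-\nu$. By \eqref{steady},
\[
p:=\mu\tu_x=-\frac{\tu(\gamma+\nu\mu)}{1+\tu},\qquad(\mu^2)_x=-2p .
\]
Thus $|\tu_x|\le C/\mu$ and $\gamma(0)\ge0$. Near $x=1$ we have $\mu\asymp\sqrt{1-x}$ and $\tu_x\asymp1/\mu$. Near $x=0$ there are two possibilities.

\emph{Case I: $\gamma(0)>0$.} Then $\mu\asymp\sqrt x$.

\emph{Case II: $\gamma(0)=0$.} Since $\gamma_x=\tr-b$, we have $-\gamma\asymp x$. Hence $(\mu^2)_x\le C\mu$, which with $\mu\ge cx$ gives $\mu\asymp x$. In particular $\tu_x$ is bounded near $0$.

In both cases $\tu\in W^{1,1}$. Define
\[
a_+=\nu-\frac p\tu,\qquad a_-=-\frac\gamma\mu,\qquad d=\frac{a_-}2-\tu_x=\frac\nu2+\frac p{2\tu}.
\]
The functions $a_+$ and $d$ are bounded, $|a_+'|\le C(1+|\tu_x|)$, and $\tilde R_+=\ln\tr+\tu$ is Lipschitz. Fix $x_1<1$ such that $a_-\ge c$ and $a\ge c/\mu$ on $[x_1,1)$. In Case I put $x_0=0$. In Case II fix $x_0\in(0,x_1)$ such that $c\le a_-\le C$ on $(0,x_0]$. In both cases $1/\mu\in L^1(x_0,1)$.

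The perturbations of $R_+$ and $R_-$ are $\alpha=\ell+v$ and $\beta=\ell-v$. We measure the solution by
\begin{equation}\label{N}
N(t)=\inf\{\eps>0:\ |w(t,\cdot)|\le\eps,\ \ \alpha(t,\cdot)\le\eps,\ \ \beta(t,\cdot)\le\omega_\eps\ \text{ on }(0,1)\},
\end{equation}
where $\omega_\eps(x)=\eps/\sqrt{x+\eps}$ in Case I and $\omega_\eps=\eps$ in Case II. The bounds on $\alpha$ and $\beta$ are one-sided. The function $N$ is lower semicontinuous. For $\eps\le1\le L$ and any interval $I$,
\[
\eps/2\le\omega_\eps\le\sqrt\eps,\qquad L\omega_\eps\le\omega_{L^2\eps},\qquad\int_I\omega_\eps\,dx\le2\eps|I|^{1/2}.
\]

\subsection{One-sided estimates}

\begin{lemma}\label{basic}
If $N(t)\le\eps\le1$, then at time $t$, for every $I=(x',x'')\subset(0,1)$,
\begin{gather}
\ell\le C\omega_\eps,\qquad|v|\le|\ell|+C\omega_\eps,\qquad\int_I\sigma^+dx\le C\eps|I|^{1/2},\label{b1}\\
\int_I\big(|\sigma|+\rho|\ell|+\rho|v|+|J-1|+|\Pi-\tilde\Pi|\big)dx\le C|w(x'')-w(x')|+C\eps|I|^{1/2}.\label{b2}
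\end{gather}
Moreover $J(t,1)\le1+C\eps$ and, for a.e.\ such $t$,
\begin{equation}\label{b3}
0\le\alpha(t,0)\le P(t)\le\beta(t,0)^2 .
\end{equation}
\end{lemma}

\begin{proof}
The identities $2\ell=\alpha+\beta$ and $v=\alpha-\ell=\ell-\beta$ give \eqref{b1}. Since $\rho$ is bounded above, $\rho|\ell|+\rho\ell^2\le C|\sigma|$. So the integrand in \eqref{b2} is at most $C(|\sigma|+\omega_\eps)$, and $|\sigma|=2\sigma^+-w_x$. At $x=1$ we have $J=ue^{1-u}e^\alpha\le e^\alpha$. At $x=0$ the conditions \eqref{BC} give
\[
\alpha=u-1-\ln u,\qquad P=(1-u)^2/u,\qquad\beta=1-u-\ln u\ge2(1-u)\ge0 .
\]
In particular $u\ge\frac12$ there, and \eqref{b3} follows.
\end{proof}

\begin{lemma}[Comparison principle]\label{comp}
Let $Q=[t_0,t_1]\times[x',x'']$. Let $\Psi\in C(Q)$ satisfy $\Psi_t\in L^\infty$ and $|\Psi_x|\le g(x)$ with $g\in L^1$. Fix one of the two signs, and suppose that for some $K,\delta>0$:
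\begin{enumerate}
\item[(i)] $R_\pm\le\Psi$ at $t=t_0$;
\item[(ii)] a.e.\ on $\{R_\pm>\Psi\}$ we have $\pm(E-\nu u)\le D_\pm\Psi+K(R_\pm-\Psi)$ and, unless $g$ is bounded, $1\pm u\ge\delta$;
\item[(iii)] on each lateral side of $Q$ other than $\{x=1\}$, with outer normal $n$, we have $(u\pm1)n\ge\delta$ for a.e.\ $t$ at which the trace of $R_\pm$ exceeds $\Psi$.
\end{enumerate}
Then $R_\pm\le\Psi$ in $Q$.
\end{lemma}

\begin{proof}
Here constants may depend on $U$ and $\Psi$. Suppose first that (ii) holds with $K=0$. For large $k$ put $\xi=\pm(1-\frac1{2k})$, $k'=k/(4k-1)$ and
\[
\eta_k=e^{kR_\pm+k'R_\mp}=\rho^{1/(1-\xi^2)}e^{\xi u/(1-\xi^2)} .
\]
This is a convex entropy with flux $(u+\xi)\eta_k$, so
\[
(\eta_k)_t+((u+\xi)\eta_k)_x\le\pm(k-k')(E-\nu u)\eta_k .
\]
Let $\zeta=\exp(\mp\delta^{-1}\int_{x'}^xg)$ if $g$ is unbounded, and $\zeta=1$ otherwise. Test the inequality with $\zeta e^{-k\Psi}$, and let $I_k(t)=\int\zeta\eta_ke^{-k\Psi}dx$. Apart from boundary terms, $I_k'$ is at most the integral of $\zeta\eta_ke^{-k\Psi}$ times
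\[
k\big(\pm(E-\nu u)-D_\pm\Psi\big)\mp k'(E-\nu u)\pm\tfrac12\Psi_x+(u+\xi)\zeta'/\zeta .
\]
On $\{R_\pm>\Psi\}$ this factor is at most $C$, by (ii) and the choice of $\zeta$. Elsewhere it is at most $Ck(1+g)$, and $\eta_ke^{-k\Psi}\le C$. The boundary terms are at most $C$, by (iii) and because $u+\xi>0$ at $x=1$. Hence $I_k'\le CI_k+Ck$ and $I_k\le Ck$. Letting $k\to\infty$ gives $R_\pm\le\Psi$.

For $K>0$, let $s=\operatorname{ess\,sup}_Q(R_\pm-\Psi)^+$. The first case applies to $\Psi+Ks(t-t_0)$ and gives $s\le Ks(t_1-t_0)$. So $s=0$ if $t_1-t_0<1/K$. The general case follows by subdividing $[t_0,t_1]$.
\end{proof}

We can now bound $N$ by a weak norm. Given $t_0$, put
\[
\phi=j-\int_{t_0}^tP\,ds,\qquad M(t)=\|w(t)\|_{L^1}+\|\phi(t)\|_{L^1}+w(t,1)^- .
\]

\begin{proposition}\label{apriori}
There are $\eps_0,\kappa,C>0$ such that, if $N\le\eps\le\eps_0$ on $[t_0,t_1]$ and $0<h<\frac12$, then
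\begin{equation}\label{ap}
N(t_1)\le C\Big(e^{-\kappa(t_1-t_0)}N(t_0)+\eps^{3/2}+\eps\sqrt h+h^{-1}\sup_{[t_0,t_1]}M\Big).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1. Reduction.} By \eqref{b1}, $w(x'')-w(x')\le C\eps(x''-x')^{1/2}$ for $x'<x''$. To bound $w(x)$ from above, compare it with its mean over $(x-h,x)$, or with $w(0)=0$. To bound it from below, compare it with its mean over $(x,x+h)$, or with $w(1)$. Then use \eqref{b2} to bound the oscillation of $\phi$ on intervals of length $h$. This gives
\[
\|w\|_{L^\infty}+\|\phi\|_{L^\infty}\le C\eps\sqrt h+CM/h .
\]
So it suffices to prove $N(t_1)\le Cf(t_1)$, where
\[
f(t)=e^{-\kappa(t-t_0)}N(t_0)+\varpi,\qquad\varpi=\eps^{3/2}+\sup_{[t_0,t_1]}\big(\|w\|_{L^\infty}+\|\phi\|_{L^\infty}\big),
\]
and $\kappa\in(0,1]$ is fixed in Step 4. We may assume $f(t_1)\le\eps$. Note that $|S|\le C\varpi$, because $j=\phi-\phi(t,0)$.

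By \eqref{w} and \eqref{j}, almost everywhere
\begin{equation}\label{Dw}
D_\pm w=\pm\sigma-\tr v,\qquad D_\pm\phi=S-\sigma-v\pm(J-1),
\end{equation}
and consequently
\begin{equation}\label{null}
D_+\phi+\mu D_+w=S+v\sigma,\qquad D_-\phi-(1+\tu)D_-w=S-v\sigma .
\end{equation}
Put $A=e^\ell-1-\ell$ and $H=\ell(e^\ell-1)$. Since $\ell\le1$,
\[
0\le A\le H,\qquad(e^\ell-1)^2\le CH,\qquad|\ell|s\le C(H+s^2)\quad(0\le s\le1).
\]
For a function of $x$ and $R_\pm$, a dot denotes the formal derivative along $D_\pm$, computed with $\dot R_\pm=\pm(E-\nu u)$. It is only a name for an algebraic expression. We have
\begin{equation}\label{dots}
\dot\alpha=w-a_+v,\qquad\dot\beta=-w+a_-v .
\end{equation}

\emph{Step 2. The first family on $[x_0,1]$.} To remove the singular coefficient $a_-$, put
\[
y=\mu+\tfrac12\beta=\tfrac12(R_--\tilde R_++2),\qquad G=y^2-\mu^2=\mu\beta+\tfrac14\beta^2 .
\]
Then $\dot y=-\frac12w+dv+p$ and $D_-(\mu^2)=-2p(v-\mu)$. Since $p+\mu d=-\gamma/2$, we obtain
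\[
\dot G=-yw-\tfrac12\gamma\alpha+\tfrac12d\,\alpha\beta-d\,y\beta .
\]
By \eqref{Dw}, $D_-w=-\tr(\alpha+A)$. On $\{\beta\ge0\}$ we have $\beta^2\le4G$ and $y\beta\le2G$, so there
\begin{align*}
\dot G-\tfrac12\gamma\tu D_-w&=-yw+\tfrac12\gamma A+d\,\ell\beta-\tfrac12d\,\beta^2-d\,y\beta\le C(\varpi+G+H),\\
-v\sigma&=-\tr H+\tr\beta(e^\ell-1)\le-\tfrac12H+CG .
\end{align*}
Let $X_-=-\frac12\gamma\tu w+\Lambda(\phi-(1+\tu)w)$, where the constant $\Lambda$ is so large that the terms in $H$ have a nonpositive sum. Then $|X_-|\le C\varpi$, and by \eqref{null}
\begin{equation}\label{G}
\dot G+D_-X_-\le C(G+\varpi)+C\varpi|1-u|/\mu\qquad\text{on }\{\beta\ge0\}.
\end{equation}
Define
\[
\Phi=K_1f(t)\exp\Big(K_2\int_x^1\frac{dx'}{\mu}\Big),\quad\Gamma=\Phi-X_-,\quad Y=\sqrt{\mu^2+\Gamma},\quad\Psi=\tilde R_+-2+2Y,
\]
so that $R_--\Psi=2(y-Y)$. For large $K_1$ we have $f\le\Phi/2\le\Gamma\le2\Phi$, and $y\le Y$ at $t=t_0$.

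On $\{y>Y\}$ we have $\beta>0$ and $y\ge\eps^{3/4}\ge\alpha$. Therefore
\[
1-u=y-\tfrac12\alpha\ge\tfrac12y\ge\tfrac12\max(\mu,\eps^{3/4}).
\]
This gives condition (iii) of Lemma \ref{comp} and the second part of (ii). Also $D_-\Phi\ge-\Phi+K_2\Phi(1-u)/\mu$. So for large $K_2$, \eqref{G} yields $\dot G-D_-\Gamma\le C(G-\Gamma)$ on $\{y>Y\}$. Since
\[
2Y(\dot y-D_-Y)=\dot G-D_-\Gamma-2(y-Y)\dot y
\]
and $\dot y$ is bounded, the first part of (ii) holds with a constant $K$ depending on $U$ and $\eps$. Lemma \ref{comp} gives
\begin{equation}\label{step2}
\mu\beta^++(\beta^+)^2\le Cf\qquad\text{on }[x_0,1].
\end{equation}

\emph{Step 3. The second family.} By \eqref{b3}, $\alpha(t,0)\le Cf$. In Case I this follows from \eqref{step2}, and in Case II from $\beta^2\le\eps^2$. By \eqref{Dw}, $D_+w=\tr(2\ell-\alpha+A)$. Hence on $\{\alpha\ge0\}$,
\[
\dot\alpha-\tfrac12a_+\tu D_+w=w-\tfrac12a_+(\alpha+A)\le C(\varpi+\alpha+H),\qquad
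v\sigma=\tr(\alpha-\ell)(e^\ell-1)\le-H+C\alpha,
\]
and $1+u\ge\frac12$ because $v\ge-\beta/2$. Let $X_+=-\frac12a_+\tu w+\Lambda(\phi+\mu w)$ with $\Lambda$ large. By \eqref{null},
\[
\dot\alpha+D_+X_+\le C(\alpha+\varpi)+C\varpi(1+u)(1+|\tu_x|)\qquad\text{on }\{\alpha\ge0\}.
\]
As in Step 2, for large $K_3,K_4$ the function
\[
\Psi=\tilde R_++K_3f(t)\exp\Big(K_4\int_0^x(1+|\tu_x|)dx'\Big)-X_+
\]
satisfies the hypotheses of Lemma \ref{comp} for $R_+$ on $[0,1]$. Thus $\alpha\le Cf$.

\emph{Step 4. The first family near the ends.} Consider $[x_1,1]$ and, in Case II, also $[0,x_0]$. There $a_-\ge c$. Take $\Psi=\tilde R_-+K_5f$, with $K_5\ge8/c$ so large that $\alpha\le K_5f/2$, that $\beta\le K_5f$ at $t=t_0$, and that in Case II $\beta\le K_5f$ at $x=x_0$. The last requirement can be met by \eqref{step2}. On $\{\beta>K_5f\}$ we have $1-u\ge K_5f/4$ and
\[
\dot\beta=-w+\tfrac12a_-(\alpha-\beta)\le f-\tfrac14cK_5f\le K_5f',
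\]
provided $\kappa\le c/8$. Lemma \ref{comp} gives $\beta\le K_5f$ on these intervals.

Together with \eqref{step2}, this shows that $\beta\le\omega_{Cf}$ on $(0,1)$ at time $t_1$. Since $|w|\le f$ and $\alpha\le Cf$, we have $N(t_1)\le Cf(t_1)$.
\end{proof}

\begin{lemma}\label{short}
There are $\eps_1,\delta_1>0$ and $C_1\ge1$ such that $N(t_0)\le\eps\le\eps_1$ implies $N\le C_1\eps$ on $[t_0,t_0+\delta_1]$.
\end{lemma}

\begin{proof}
We first show that if $N(t_*)\le\eps'$ with $\eps'>0$ small, then $N\le10\eps'$ on some interval $[t_*,t_*+s]$, where $s>0$ may depend on $U$. Choose a Lipschitz function $\Psi_0(x)$ between $\tilde R_-+\omega_{\eps'}$ and $\tilde R_-+2\omega_{\eps'}$. Apply Lemma \ref{comp} to $\Psi_0+K(t-t_*)$ with $K$ large. Condition (iii) holds because $\beta=1-u-\ln u$ at $x=0$. This gives $\beta\le3\omega_{\eps'}$ for a short time, and then $\alpha(t,0)\le9\eps'$ by \eqref{b3}. The barrier $\tilde R_++9\eps'+K(t-t_*)$ and the continuity of $w$ complete the argument.

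Now let $\mathcal S(t)=\sup_{[t_0,t]}N$, and suppose $\mathcal S(t)\le\eps_0$ and $t\le t_0+1$. By \eqref{w}, \eqref{j} and Lemma \ref{basic}, $M\le C\eps+C(t-t_0)\mathcal S(t)$ on $[t_0,t]$. Then \eqref{ap} gives
\[
\mathcal S\le C\eps/h+C\big(\eps_0^{1/2}+\sqrt h+(t-t_0)/h\big)\mathcal S .
\]
Take $\eps_0$ and $h$ small, and then $\delta_1$ small. For $t\le t_0+\delta_1$ we find that $\mathcal S(t)\le\eps_0$ implies $\mathcal S(t)\le C_1\eps$. If $10C_1\eps_1\le\eps_0$, the lemma follows by continuation, using the first paragraph and the lower semicontinuity of $N$.
\end{proof}

\subsection{The limit problem}

Throughout this subsection we consider a sequence of entropy solutions on the time intervals $[-n,0]$, with $N\le\eps_n$ and $\eps_n\to0$. We drop the index $n$. By \eqref{w}, \eqref{j} and Lemma \ref{basic}, $w/\eps$ and $j/\eps$ are bounded in $L^\infty_tBV_x$ and are uniformly Lipschitz in $t$ with values in $L^1$. Also $P/\eps$ and $w(\cdot,1)/\eps$ are bounded. Along a subsequence,
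\[
\frac w\eps\to z,\quad\frac j\eps\to-Z_t\quad\text{in }C_{loc}((-\infty,0];L^1),\qquad
\frac P\eps\overset*\rightharpoonup\hat P,\quad\frac{w(\cdot,1)}\eps\overset*\rightharpoonup z_1,
\]
where $Z=\int_0^xz\,dy$. The limit $z$ lies in $L^\infty(-\infty,0;BV)$, and $\hat P$ is bounded. Put $m(t)=z(t,0+)$. By \eqref{b1}, $m\le0$. It can be negative, because a deficit of mass may concentrate at the entrance. In Case II, \eqref{b3} gives $\hat P=0$.

Our aim is to prove that $z=0$. We first identify the equation and the condition at the exit.

\begin{lemma}\label{limit}
In the sense of distributions on $(-\infty,0)\times(0,1)$,
\begin{equation}\label{L}
F:=(1-\tu^2)z_x=Z_{tt}+\nu Z_t+2\tu z_t+\tE z+\int_0^xbz\,dy+\hat P .
\end{equation}
As $x\to1$, we have $z(\cdot,x)\to z_1$ and $F(\cdot,x)\to0$ as distributions in $t$.
\end{lemma}

\begin{proof}
\emph{Step 1. The quadratic terms vanish.} Integrals are taken over $[-T,0]\times(0,1)$ or $[-T,0]$, and constants may depend on $T$. At $x=1$ we have $J-1\le C\eps$ and $\Pi-2J=\rho v^2\ge0$. The time integrals of $J-1$ and of $\Pi-2$ there are $O(\eps)$, by \eqref{w} and \eqref{j}. Hence $\int|\Pi(t,1)-2|\,dt\le C\eps$. Then \eqref{cross} and \eqref{b2} give
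\begin{equation}\label{det}
\iint(\sigma^2-\tr\rho v^2)\le C\eps^2 .
\end{equation}
Now
\[
\sigma^2=4\tr\rho\sinh^2(\ell/2)\ge\tr\rho\big(\ell^2+\ell^4/12\big),\qquad v^2\le\ell^2+C\sqrt\eps\,(|\ell|+\omega_\eps),
\]
the latter by \eqref{b1}. Since $\iint\rho|\ell|\le C\eps$, it follows that $\iint\rho\ell^4\le C\eps^{3/2}$. H\"older's inequality gives $\iint\rho\ell^2\le C\eps^{2/3}\eps^{1/2}$. Using \eqref{det} once more,
\begin{equation}\label{76}
\iint(\rho v^2+\sigma^2)\le C\eps^{7/6}.
\end{equation}
Since $\Pi-\tilde\Pi=-2\tu w_t+(1-\tu^2)w_x+\rho v^2$, equation \eqref{j} reads
\begin{equation}\label{TT}
(1-\tu^2)w_x+\rho v^2=\mathcal T:=-j_t-\nu j+2\tu w_t+\tE w+\int_0^xbw\,dy+\tfrac12w^2+P .
\end{equation}
Dividing by $\eps$ and passing to the limit gives \eqref{L}.

\emph{Step 2. The exit.} Let $0\le\zeta\in C_c^\infty(-\infty,0)$, and fix $x_2\in(x_1,1)$. Test \eqref{rel} with $\zeta(t)$ times a cutoff that vanishes on $[0,x_1]$ and equals $1$ on $[x_2,1]$. By \eqref{b1},
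\[
\eta+|q|\le C(\sigma^2+\rho v^2+\eps^{3/2}).
\]
Since $a\ge c/\mu$ on $[x_1,1)$ and $q(t,1)\ge0$, \eqref{76} yields
\[
\iint_{x>x_2}\zeta\,\frac{\rho v^2}\mu\le C_\zeta\,\eps^{7/6}.
\]
Also $|\int\zeta\mathcal T\,dt|\le C_\zeta\eps$ uniformly in $x$. Multiply \eqref{TT} by $\zeta/(1-\tu^2)$ and integrate in $t$ and over $(x,1)$. For $x>x_2$ this gives
\[
\Big|\int\zeta\big(w(t,1)-w(t,x)\big)dt\Big|\le C_\zeta\big(\eps\sqrt{1-x}+\eps^{7/6}\big).
\]
Hence $z(\cdot,x)\to z_1$. By \eqref{L}, $F(\cdot,1-)$ is therefore the limit of $\mathcal T(\cdot,1)/\eps$. This limit is nonnegative, since $\mathcal T=\rho v^2$ at $x=1$. On the other hand $w_x\le C\eps$ on $[x_1,1]$, so $F\le C\mu$ there. Thus $F(\cdot,1-)=0$.
\end{proof}

Let $z^\delta$, $F^\delta$, $m^\delta$, $\hat P^\delta$ be mollifications in $t$ with a kernel that uses only past times. They satisfy \eqref{L}. For fixed $\delta$, the functions $z^\delta$, $F^\delta$ and all their time derivatives are bounded, and they are locally Lipschitz in $x\in(0,1)$. In the next formulas we omit the superscript $\delta$. The boundary values satisfy
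\begin{equation}\label{LBC}
F(t,0)=2m'+\tE(0)m+\hat P,\qquad F(t,1)=0 .
\end{equation}
Differentiating \eqref{L} in $x$ gives the linearization of \eqref{EP},
\begin{equation}\label{wave}
F_x=z_{tt}+\nu z_t+2(\tu z_t)_x+\tE z_x+\tr z .
\end{equation}
Put $\tilde D_\pm=\partial_t+(\tu\pm1)\partial_x$ and
\[
\hat\alpha=-\tu\tilde D_-z=\tu\Big(\frac F{1+\tu}-z_t\Big),\qquad\hat\beta=\tu\tilde D_+z,\qquad\hat G=\mu\hat\beta=\tu(F+\mu z_t).
\]
The characteristic form of \eqref{wave}, which is the linearization of \eqref{dots}, is
\begin{equation}\label{char}
\begin{gathered}
(\tilde D_++\tfrac12a_+)\hat\alpha=z+\tfrac12a_+\hat\beta,\qquad(\tilde D_-+\tfrac12a_-)\hat\beta=-z+\tfrac12a_-\hat\alpha,\\
(\tilde D_-+d)\hat G=-\mu z-\tfrac12\gamma\hat\alpha .
\end{gathered}
\end{equation}
Finally define the weight
\[
\M(x)=\exp\int_x^1\frac{\nu\tu}{1-\tu^2}\,dy .
\]
It is bounded in Case I, and it tends to infinity as $x\to0$ in Case II.

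\begin{lemma}\label{reg}
In Case I, $|z^\delta_t|+|F^\delta|\le C$ with $C$ independent of $\delta$. Consequently $z$ is Lipschitz in $t$ and $\frac12$-H\"older in $x\in[0,1]$, and $m$ is Lipschitz. In Case II, $m=0$ and $|z^\delta|+|z^\delta_t|+|F^\delta|\le C_\delta/\M$.
\end{lemma}

\begin{proof}
We omit the superscript $\delta$. The pairs $(z_t,F)$ and $(\hat\alpha,\hat G)$ are related by a bounded matrix with bounded inverse.

\emph{Case I.} By \eqref{char},
\[
(\tilde D_-+d)\big(\hat G-\tfrac12\gamma\tu z\big)=O(|z|),\qquad
(\tilde D_++\tfrac12a_+)\big(\hat\alpha-\tfrac12a_+\tu z\big)=O\big((1+|\tu_x|)|z|\big).
\]
By \eqref{LBC}, $\hat G(t,1)=0$ and $\hat\alpha(t,0)=\frac12(\tE(0)m+\hat P)$. Both families of characteristics cross $(0,1)$ in finite time, and $\tu_x\in L^1$. Integrating along them bounds $\hat G$ and $\hat\alpha$ by $C(\sup|z|+\sup|\hat P|)$.

\emph{Case II.} Here constants may depend on $\delta$. The function $z_x=F/(1-\tu^2)$ is integrable near $0$ and $1/\mu$ is not, so $F(t,0)=0$. By \eqref{LBC}, $2m'+\nu m=0$. Since $m$ is bounded on $(-\infty,0)$, it vanishes. Hence $z(t,0)=\hat\alpha(t,0)=0$.

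For $x\le x_0$ put $g(x)=\sup_t|\hat G|$ and $k(x)=\sup_t(|z|+|\hat\alpha|)$. As $c\le a_-\le C$, the second equation of \eqref{char}, integrated from $x_0$, shows that $\hat\beta$ is bounded. So $g\le Cx$. The first equation, the identity $z_x=\tr(\hat\alpha+\hat\beta)/2$ and Gronwall's inequality give
\[
k(x)\le C\int_0^xg(y)\frac{dy}y .
\]
Both $d$ and $\nu\tu/(1+\tu)$ equal $\nu/2+O(x)$, so $\exp\int_x^{x_0}(d/\mu)\asymp\M(x)$. The right side of the third equation of \eqref{char} is $O(xk)$. Therefore
\[
\M(x)g(x)\le C+C\int_x^{x_0}\M(y)k(y)\,dy .
\]
Since $-x\M'/\M\asymp1$ on $(0,x_0]$, we have $x\le C\M^{-\vartheta}$ for some $\vartheta\in(0,1]$. If $g\le C\M^{-r}$ with $0<r\le1$, the last two displays give $k\le C\M^{-r}$ and then $g\le C\M^{-\min(1,r+\vartheta/2)}$. Starting from $r=\vartheta$, we reach $g+k\le C/\M$ in finitely many steps.
\end{proof}

In Case I the term $\hat P$ in \eqref{LBC} is still undetermined. The next lemma, which uses the entropy condition, says that the entrance stays sonic as long as a deficit of mass is concentrated there.

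\begin{lemma}[Complementarity]\label{sig}
In Case I, $\hat Pm=0$ and $\hat Pm'=0$ almost everywhere.
\end{lemma}

\begin{proof}
Since $m\le0$, and $m'=0$ a.e.\ on $\{m=0\}$, it suffices to show that $\hat P=0$ near any $t_*<0$ with $m(t_*)<0$. Choose $s,\lambda>0$ such that $m\le-4\lambda$ on $I=[t_*-2s,t_*+s]\subset(-\infty,0)$. We work on $I\times[0,x_*]$, with $x_*$ small and then $n$ large. Put $\Xi=\frac12w-j$.

\emph{Step 1. The value of $\Xi$ at $x_*$.} The limit $z$ is continuous, so the one-sided bound \eqref{b1} turns the $L^1$ convergence of $w/\eps$ into uniform convergence on compact subsets of $I\times(0,1)$. Compare $j(t,x_*)$ with its mean over $(x_*,2x_*)$. By \eqref{b2} and Lemma \ref{reg}, which gives $|Z_t|\le Cx$, we get $\limsup_n\sup_I|j(t,x_*)|/\eps\le C\sqrt{x_*}$. Hence for small $x_*$ and large $n$,
\begin{equation}\label{Xi}
\Xi(t,x_*)\le-\lambda\eps\quad(t\in I),\qquad\Xi(t,0)=0 .
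\end{equation}

\emph{Step 2. The derivative of $\Xi$.} We claim that $D_-\Xi\le C_2\eps$ on $\{R_->-1\}$, where $C_2$ depends only on $b$ and $\tau$. On this set $\beta\ge-C\sqrt{x_*}\ge-\frac12$, and $\frac12\le\tu\le1$. With $A$ and $H$ as before, \eqref{Dw} gives
\[
D_-\Xi=\tr\Big[e^\ell\alpha-(H-A)+\big(\tu-\tfrac12\big)(\alpha+A)\Big]-S-P .
\]
If $\ell\ge-\frac12$, then $A\le2(H-A)$, as one sees by comparing second derivatives. So the bracket is at most $C\alpha^+$. If $\ell<-\frac12$, then $\alpha=2\ell-\beta\le\ell$, so $\alpha+A<0$ and the bracket is negative. Since $|S|\le C\eps$ and $P\ge0$, the claim follows.

\emph{Step 3. A barrier.} Put $\gamma_0=\gamma(0)>0$ and, for any $\delta'>0$,
\[
\Psi=-1+\delta'+\frac{\gamma_0}{4C_2\eps}\,\Xi^-+\frac{\gamma_0}4(t_*-s-t)^+ .
\]
This function is Lipschitz. On $\{R_->\Psi\}$ we have $u=(R_+-R_-)/2\le1+C(x_*+\eps)$. Hence $E-\nu u\ge\gamma_0/2$ there, while $D_-\Psi\ge-\gamma_0/2$ by Step 2. This is condition (ii) of Lemma \ref{comp}.

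On the whole rectangle $R_-\le-1+C\sqrt{x_*}+\sqrt\eps$. So for small $x_*$ and large $n$ we have $R_-\le\Psi$ at $t=t_*-2s$ and, by \eqref{Xi}, at $x=x_*$. At $x=0$, the inequality $R_->-1+\delta'$ keeps $1-u$ away from zero. Lemma \ref{comp} now gives $R_-(t,0)\le-1+\delta'$ for $|t-t_*|<s$. As $\delta'$ is arbitrary, $\beta(t,0)=0$ for a.e.\ such $t$. By \eqref{b3}, $P=0$ on this interval for all large $n$.
\end{proof}

\begin{proposition}[Liouville theorem]\label{liou}
We have $z=0$, $z_1=0$ and $\hat P=0$.
\end{proposition}

\begin{proof}
We work with the mollified functions and omit the superscript. By the definition of $\M$ and the formula for $p$, equation \eqref{wave} can be written as
\begin{equation}\label{sa}
(\M\tu F)_x=\M\big[\tu z_{tt}+\nu\tu z_t+2\tu(\tu z_t)_x+z\big].
\end{equation}
Put $\M_0=\M(0)$ in Case I and $\M_0=0$ in Case II, and define
\[
\mathcal E=\frac12\int_0^1\M\big(\tu z_t^2+\tu(1-\tu^2)z_x^2+z^2\big)dx+\frac12\M_0\tE(0)m^2,\qquad
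\mathcal D=\int_0^1\frac{\nu\M\tu}{1-\tu^2}z_t^2\,dx .
\]
Note that $\tE(0)\ge\nu>0$. By Lemma \ref{reg}, all the integrals below converge, and in Case II the boundary terms at $x=0$ vanish.

Multiply \eqref{sa} by $z_t$ and integrate. The boundary term is $[\M(\tu^2z_t^2-\tu Fz_t)]_0^1$, so \eqref{LBC} gives
\begin{equation}\label{E1}
\mathcal E'+\mathcal D+\M(1)z_t(t,1)^2+\M_0(m')^2=-\M_0\hat Pm' .
\end{equation}
Multiplying \eqref{sa} by $z$ gives
\[
\mathcal K'+\int_0^1\M\big(\tu(1-\tu^2)z_x^2+z^2\big)dx+\M_0\tE(0)m^2
=\int_0^1\M\big(\tu z_t^2+2\tu z_t(\tu z)_x\big)dx-\M_0\hat Pm,
\]
where
\[
\mathcal K=\int_0^1\M\big(\tu zz_t+\tfrac12\nu\tu z^2+2\tu z(\tu z)_x\big)dx+\M_0m^2 .
\]
We have $\int_0^1\M\mu\tu_x^2z^2dx\le C\mathcal E$. Indeed, on $[x_0,1]$ the function $\mu\tu_x^2\le C/\mu$ is integrable and $z^2\le C\mathcal E$, while on $(0,x_0)$ the derivative $\tu_x$ is bounded. So the last integral in the identity for $\mathcal K'$ is at most $C\mathcal D+C(\mathcal D\mathcal E)^{1/2}$, and
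\begin{equation}\label{E2}
\mathcal K'+c\,\mathcal E\le C\mathcal D-\M_0\hat Pm .
\end{equation}

By Lemma \ref{reg}, $\mathcal E$ and $\mathcal K$ are bounded on $(-\infty,0)$, uniformly in $\delta$ in Case I. Let
\[
r_\delta(T)=\M_0\int_{-T}^0\big(|\hat P^\delta m^\delta|+|\hat P^\delta(m^\delta)'|\big)dt .
\]
By \eqref{E1} and \eqref{E2}, $\int_{-T}^0\mathcal E\,dt\le C(1+r_\delta(T))$. Using \eqref{E1} again, for $-T<t<0$,
\[
\mathcal E(t)\le\frac{C(1+r_\delta(T))}{t+T}+r_\delta(T).
\]
In Case II, $r_\delta=0$, and letting $T\to\infty$ gives $z^\delta=0$. In Case I, Lemma \ref{sig} shows that $r_\delta(T)\to0$ as $\delta\to0$. We let $\delta\to0$ and then $T\to\infty$, and obtain $\int z^2dx=0$. In both cases $z=0$, and Lemma \ref{limit} gives $z_1=0$ and $\hat P=0$.
\end{proof}

\subsection{Exponential decay}

\begin{proposition}\label{contr}
For every $\theta>0$ there are $T,\eps_2>0$ such that, for any entropy solution, $N\le\eps\le\eps_2$ on $[t-T,t]$ implies $N(t)\le\theta\eps$.
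\end{proposition}

\begin{proof}
Otherwise there is a sequence as in Section 3.2 with $N(0)>\theta\eps$. Fix $T$ and take $t_0=-T$ in the definition of $M$. By Proposition \ref{liou}, $w/\eps$ and $j/\eps$ tend to $0$ in $C([-T,0];L^1)$, and $\int_{-T}^0P\,dt=o(\eps)$. Since $w_t(t,1)\ge-C\eps$, for any $s>0$ we have
\[
w(t,1)\ge\frac1s\int_{t-s}^tw(t',1)\,dt'-C\eps s .
\]
The mean is $o(\eps)$ uniformly on $[-T,0]$, because $z_1=0$. Hence $\sup_{[-T,0]}M=o(\eps)$. Now \eqref{ap} gives $\theta\le C(e^{-\kappa T}+\sqrt h)$ for all $T$ and $h$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $\theta=1/(2C_1)$ in Proposition \ref{contr}. Suppose that $N\le\eps'$ on $[t-T,t]$, with $\eps'\le\min(\eps_1,\eps_2)$. Then $N(t)\le\theta\eps'$, and Lemma \ref{short} gives $N\le\eps'/2$ on $[t,t+\delta_1]$. Moving the window forward in steps of $\delta_1$, we get $N\le\eps'/2$ on $[t,\infty)$.

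For the data of the theorem $N(0)\le C\eps$. If $\eps_*$ is small, finitely many applications of Lemma \ref{short} give $N\le C\eps$ on $[0,T]$. By induction, $N\le C2^{-k}\eps$ on $[kT,\infty)$. The theorem follows from \eqref{b2}, with $\kappa_*=T^{-1}\ln2$.
\end{proof}

\section{The case of small relaxation time}

In this section $\nu\ge3\overline b$, and $(\tr,\tu,\tE)$ is any solution of \eqref{steady} with $0<\tr\in C[0,1]$. We first show that such a flow cannot decelerate quickly.

\begin{lemma}\label{prof}
We have $\tu\in W^{1,1}(0,1)$, $|\tu-1|\le\frac13$, $\tE(1)\ge2$ and $\tu_x\ge-\nu/6$.
\end{lemma}

\begin{proof}
The function $\tilde\Pi=\tr+\tu$ is $C^1$, and it takes its minimum value $2$ exactly at the sonic points. Hence $\tE(0)\ge\nu\ge\tE(1)$, and $\tE=\nu$ at every interior sonic point. Near any sonic point $\tE$ is strictly decreasing. So the sonic points are isolated, and there are finitely many.

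Since $\tE_x\ge-\overline b$, we get $|\tE-\nu|\le\overline b\le\nu/3$. In particular $\tE(1)\ge2$. Away from the sonic points,
\[
(\tu-\tr)\tu_x=\tE-\nu\tu .
\]
At a non-sonic extremum of $\tu$ we therefore have $\tu=\tau\tE$. Thus $\frac23\le\tu\le\frac43$ and $\frac34\le\tr\le\frac32$.

Away from the sonic points, $s=-\tu_x$ is locally Lipschitz and satisfies
\[
(\tu-\tr)s_x=(1+\tr^2)s^2-\nu s+b-\tr .
\]
At $s=\nu/6$ the right side is at most
\[
-\tfrac{11}{144}\nu^2+\overline b-\tfrac34\le-\tfrac{11}{16}\overline b^{\,2}+\overline b-\tfrac34<0 .
\]
On a maximal supersonic interval, $s<0$ at points arbitrarily close to the left end, and $s$ cannot rise through $\nu/6$ as $x$ increases. On a maximal subsonic interval, $s<0$ at points arbitrarily close to the right end, and $s$ cannot rise through $\nu/6$ as $x$ decreases. Hence $s\le\nu/6$. The function $\tu+\nu x/6$ is continuous, nondecreasing, and $C^1$ outside a finite set, so it is absolutely continuous.
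\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Lemma \ref{prof}, $a-\tr\ge\frac56\nu-\frac32\ge1$. Therefore the functional
\begin{equation}\label{Lyap}
\mathcal L(t)=\int_0^1\Big[\frac12\rho(v-w)^2+\rho\ln\frac\rho\tr-\rho+\tr+\frac12(1+a-\tr)w^2\Big]dx
\end{equation}
is nonnegative. A subscript $1$ will denote the trace at $x=1$, and $\|\cdot\|$ the norm of $L^2(0,1)$. Expanding the square and using $\sigma=w_x$,
\[
\mathcal L=\int_0^1\Big(\eta+\frac12w^2\Big)dx+\int_0^1\Big(\frac a2w^2-\rho vw\Big)dx+\frac16w_1^3 .
\]

\emph{Step 1. The derivative of $\mathcal L$.} By \eqref{rel} and \eqref{w},
\[
\frac d{dt}\int_0^1\Big(\eta+\frac12w^2\Big)dx+\int_0^1(a\rho v^2+\tu w\sigma)dx+q_1\le0 .
\]
Insert $J-1=\rho v+\tu w_x$ in \eqref{cross} and integrate by parts. This gives
\[
\frac d{dt}\int_0^1\Big(\frac a2w^2-\rho vw\Big)dx+\int_0^1\big(\sigma^2-\tr\rho v^2+\rho w^2+\tE w\sigma\big)dx=w_1(Jv+\sigma)_1 .
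\]
Also $(w_1^3/6)'=(1-J_1)w_1^2/2$. The boundary terms combine into a single relative flux:
\[
q_1-w_1(Jv+\sigma)_1+\tfrac12J_1w_1^2=q(U_1|1,1+w_1)\ge-\tfrac12w_1^2,
\]
by Lemma \ref{flux}(ii). Adding the three relations, we obtain
\[
\mathcal L'+\int_0^1\big[(a-\tr)\rho v^2+\rho w^2+\sigma^2+(\tE+\tu)w\sigma\big]dx\le w_1^2 .
\]

\emph{Step 2. Coercivity.} Since $w(t,0)=0$, we have $\|w\|\le\frac2\pi\|\sigma\|$. By Lemma \ref{prof},
\begin{align*}
\int_0^1(\tE+\tu)w\sigma\,dx&=\frac{\tE(1)+1}2w_1^2+\frac12\int_0^1(b-\tr)w^2dx+\int_0^1(\tu-1)w\sigma\,dx\\
&\ge\frac32w_1^2-\Big(\frac1{\pi^2}+\frac2{3\pi}\Big)\|\sigma\|^2\ge w_1^2-\frac13\|\sigma\|^2 .
\end{align*}
Hence
\[
\mathcal L'+\int_0^1(\rho v^2+\rho w^2)dx+\frac23\|\sigma\|^2\le0 .
\]
On the other hand, $\rho\ln(\rho/\tr)-\rho+\tr\le\sigma^2/\tr\le\frac43\sigma^2$, $\|w\|_{L^\infty}\le\|\sigma\|$ and $\int_0^1(1+a-\tr)dx\le\nu+\frac14$. Since $\nu\ge3$, these give
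\[
\mathcal L\le\int_0^1(\rho v^2+\rho w^2)dx+\nu\|\sigma\|^2 .
\]
Therefore $\mathcal L'+\frac23\tau\mathcal L\le0$, and
\[
\mathcal L(t)\le e^{-2\tau t/3}\mathcal L(0).
\]

\emph{Step 3. Conclusion.} The inequality $\rho\ln(\rho/\tr)-\rho+\tr\ge(\sqrt\rho-\sqrt{\tr})^2$ gives
\[
\|\rho\|_{L^1}\le C(1+\mathcal L),\qquad\|w\|_{L^\infty}\le\|\sigma\|_{L^1}\le C(1+\mathcal L)^{1/2}\mathcal L^{1/2},
\]
with absolute constants. Finally, $J-1=\rho(v-w)+\rho w+\tu\sigma$, and $\|\rho(v-w)\|_{L^1}\le(2\mathcal L\|\rho\|_{L^1})^{1/2}$. This proves the theorem.
\end{proof}

\section{Concluding remarks}

Theorems \ref{T1}--\ref{T3} settle the dynamical stability of the interior subsonic state under \eqref{BC} for all $\tau$, and of all continuous steady states when $3\tau\overline b\le1$. The stability statements hold for every entropy solution, so they do not depend on uniqueness, which we have not proved. The constants in Theorem \ref{T2} come from a compactness argument and are not explicit.

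Three questions are not answered here. The first is the stability of the supersonic and transonic states, including the transonic shocks of \cite{LMZZ}, when $\tau$ is large. The second is the voltage-driven problem, in which $\int_0^1E\,dx$ is prescribed and the density is fixed at the contacts. Our proofs use the conditions \eqref{BC} in \eqref{w}, \eqref{rel} and Lemma \ref{sig}. The third is the extension to the pressure $\rho^\gamma$ with $\gamma>1$, for which large $BV$ solutions are not known to exist in general.

\end{document}
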